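\documentclass[a4paper,12pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}{\itshape}{\thesubsection}{1em}{}
\numberwithin{equation}{section}

\def\vp{\varphi}
\def\vr{\varrho}
\def\dd{\,\mathrm{d}}
\def\real{\mathbb{R}}
\def\io{\int_{\Omega}}
\def\ipo{\int_{\partial\Omega}}
\def\Dom{\mathrm{Dom\,}}
\def\Int{\mathrm{Int\,}}
\def\FF{\mathcal{F}}
\def\be{\begin{equation}\label}
\def\ee{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypo}[theorem]{Hypothesis}
\newtheorem{propo}[theorem]{Proposition}

\begin{document}

\title{A short existence proof for a tumor model\\ in a multicomponent deformable porous medium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Krej\v c\'i, Rocca, and Sprekels proved the existence of weak solutions to a tumor model in which a three-phase Cahn-Hilliard system with mass sources and a singular potential is coupled to a nutrient equation and to a viscoelastic equilibrium condition. We give a short proof of their theorem by a single time discretization. The singular potential is not regularized, so the approximate phases stay in the Gibbs simplex and each estimate takes a few lines. The proof covers nonsymmetric interaction coefficients and a merely Lipschitz continuous elasticity modulus. We also show that finiteness of the initial energy, which is used tacitly in the original proof, is necessary for existence.
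\end{abstract}

{\bf Key words:} tumor model, porous medium, Cahn-Hilliard system, singular potential, variational inequality, time discretization.

\section*{Introduction}

Diffuse interface models of tumor growth lead to Cahn-Hilliard systems in which mass is not conserved. If the phases are confined to their physical range by a singular potential, the mass sources cause a specific difficulty. The energy balance contains the product of the sources with the chemical potentials, while the dissipation controls only the gradients of these potentials. Their mean values have to be bounded separately, and for this the mean values of the phases must stay away from the boundary of the admissible range. This difficulty was treated in \cite{FLRS, GLRS} for Cahn-Hilliard-Darcy systems and in \cite{EL} for a Cahn-Hilliard-Brinkman system. A tumor model with linear elasticity was analyzed in \cite{GLS}.

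In \cite{KRS}, Krej\v c\'i, Rocca, and Sprekels describe a tumor as a deformable porous medium with three components and prove that the resulting system has a weak solution. Theirs is the only proof of this result known to us. It uses two nested approximations: a Yosida regularization of the potential, and a Galerkin scheme for the regularized problem. The approximate phases may leave the simplex, and much of the work comes from this fact. The source and pressure terms have to be renormalized, the energy estimate is derived twice, inequalities from \cite{CKRS} are adapted to the Yosida approximations, and the mean values of the phases are controlled by a continuation argument.

Here we discretize in time and keep the constraint. Each time step is a coercive variational inequality. Since the discrete phases are nonnegative, each of their mean values is at least $1-K\tau$ times its previous value, where $\tau$ is the step size and $K$ bounds the growth rate. One constant test function then bounds the mean of the chemical potential, and the energy grows by at most $C\tau$ per step. None of the auxiliary arguments listed above is needed, and there is only one passage to the limit. The only function that we smooth is the elasticity modulus, on a scale tied to $\tau$.

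The ingredients have a history. The free energy, and the plan of bounding the volume variable and the mean values, come from \cite{KRS}. The estimate for the mean of the chemical potential is a form of a classical argument, see \cite{BE, KNP}. The way it closes the energy estimate for bounded phases appears as a formal computation in \cite{GLRS}, where a second argument is then given for approximations that violate the bounds. Time discretization is a traditional route to existence for multicomponent Cahn-Hilliard systems \cite{ELu, Garcke}, and unregularized discrete problems on the simplex, together with their Lagrange multipliers, are studied in \cite{GKS}. Our contribution is a scheme for the system of \cite{KRS} on which the formal estimates can be carried out directly.

{\bf Plan of the paper.} Section~\ref{mod} recalls the model. In Section~\ref{sta} we state the theorem, explain two points in its interpretation, and eliminate the fluid phase. The discrete solutions are constructed and estimated in Section~\ref{dis}. In Section~\ref{lim} we pass to the limit and show that the condition on the initial energy cannot be dropped.

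\section{Modeling}\label{mod}

Let $\Omega\subset\real^3$ be a bounded Lipschitz domain, $T>0$, and $Q=\Omega\times(0,T)$. A dot denotes the time derivative and a bar the mean value over $\Omega$. The unknowns in \cite{KRS} are the mass fractions $\vp_0,\vp_1,\vp_2$ of fluid, healthy tissue, and tumor, their chemical potentials $\mu_0,\mu_1,\mu_2$, the pressure $p$, the volume change $w$, and the nutrient content $\vr$. With $\vp=(\vp_1,\vp_2)$ and $\mu=(\mu_1,\mu_2)$, and with the fluxes substituted, the equations are
\begin{align}
\label{e1}
&\dot\vp_i-\sum_{j=0}^2c_{ij}\Delta\mu_j=S_i,\quad i=0,1,2,\\
\label{e2}
&\dot\vr-D\Delta\vr+A(\vp)\vr=0,\\
\label{e3}
&\nu\dot w+E(\vp)w-p=\overline{E(\vp)w-p},\\
\label{e4}
&\mu\in-\Delta\vp+\partial\psi(\vp)+\nabla g(\vp)+\frac{w^2}{2}\nabla E(\vp),\\
\label{e5}
&S_0=-\gamma(\vr)\bar\vp_0(1-\vp_0),\quad S_1=\gamma(\vr)\bar\vp_0\vp_1,\quad S_2=\gamma(\vr)\bar\vp_0\vp_2,\\
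\label{e6}
&\mu_0=p,\quad w=\vp_0-f(p).
\end{align}
The gradients of $g$ and $E$ are taken with respect to their arguments in $\real^2$. The initial and boundary conditions are
\begin{align}
\label{ini}
&\vp(0)=\vp^0=(\vp_1^0,\vp_2^0),\quad w(0)=w^0,\quad \vr(0)=\vr^0,\\
\label{bc}
&\partial_n\vp=0,\quad \partial_n\mu_i=0\ \ (i=0,1,2),\quad -D\,\partial_n\vr=\kappa(\vr-\vr^*)\quad\mbox{on }\partial\Omega\times(0,T).
\end{align}
Here $D,\nu,\kappa$ are positive constants, $E$ is the elasticity modulus, $A$ is the nutrient consumption rate, and $\gamma$ is the growth rate. The convex potential $\psi$ confines $\vp$ to the simplex
$$
\Theta=\{z\in\real^2: z_0,z_1,z_2\ge0\},\quad\mbox{where we always write } z_0=1-z_1-z_2 .
$$

\section{Statement of the problem}\label{sta}

We put $H=L^2(\Omega)$ and $V=W^{1,2}(\Omega)$, and use the same letters for vector-valued functions. The scalar product and norm of $H$ are $(\cdot,\cdot)$ and $|\cdot|_H$. The dual of $V$, called $W^{-1,2}(\Omega)$ in \cite{KRS}, is $V'$, with pairing $\langle\cdot,\cdot\rangle$. We also set $\Psi(v)=\io\psi(v)\dd x$.

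\begin{hypo}\label{h1}
The data have the following properties, with a constant $K\ge1$.
\begin{itemize}
\item[{\rm (i)}] All row sums and column sums of $(c_{ij})_{i,j=0}^2$ vanish, and for some $\hat c>0$ we have
$-\sum_{i\ne j}c_{ij}|\xi_i-\xi_j|^2\ge\hat c\,(|\xi_1-\xi_0|^2+|\xi_2-\xi_0|^2)$ for all $\xi_0,\xi_1,\xi_2\in\real^3$.
\item[{\rm (ii)}] $E,A:\real^2\to[0,K]$ are Lipschitz continuous.
\item[{\rm (iii)}] $\gamma\in C^1(\real)$, $|\gamma|\le K$, and $|\gamma'|\le K$.
\item[{\rm (iv)}] $f\in C^1(\real)$ and $f_0\le f'\le f_1$ with constants $f_1>f_0>0$.
\item[{\rm (v)}] $\psi:\real^2\to[0,+\infty]$ is convex and lower semicontinuous, and $\overline{\Dom\psi}=\Theta$.
\item[{\rm (vi)}] $g\in C^2(\Theta)$.
\item[{\rm (vii)}] $\vp^0,w^0,\vr^0\in V\cap L^\infty(\Omega)$, $\overline{w^0}=0$, $\overline{\vp^0}\in\Int\Theta$, and $\vp_0^0=1-\vp_1^0-\vp_2^0$.
\item[{\rm (viii)}] $\vr^*\in L^\infty(\partial\Omega\times(0,T))$ and $\dot\vr^*\in L^2(\partial\Omega\times(0,T))$.
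\end{itemize}
\end{hypo}

This is \cite[Hypothesis 2.1]{KRS} without its conditions (v1), (v2) on $\partial\psi$, which we do not use. From (v) we only need that $\Psi$ is convex and, by Fatou's lemma, lower semicontinuous on $H$, and that $\psi$ is finite and continuous in $\Int\Theta$. Two points in the statement of \cite[Theorem 2.2]{KRS} have to be made precise.

First, the initial energy must be finite:
\be{fin}
\Psi(\vp^0)<\infty .
\ee
This condition is not listed in the hypothesis of \cite{KRS}, but it is used there when the energy inequality is integrated in time. It does not follow from (vii), which even allows $\vp^0$ to leave $\Theta$. By Proposition~\ref{nec} below, there is no solution without it.

Second, a Lipschitz function $E$ need not be differentiable at the values taken by $\vp$. Following the suggestion in \cite[Section 1]{KRS}, we read $\nabla E(\vp)$ as a selection of the Clarke subdifferential \cite[Section 2.1]{Clarke},
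\begin{gather*}
\partial_CE(z)=\{\chi\in\real^2:\chi\cdot e\le E^\circ(z;e)\ \ \forall e\in\real^2\},\\
E^\circ(z;e)=\limsup_{y\to z,\ s\searrow0}\frac{E(y+se)-E(y)}{s}.
\end{gather*}
If $E$ is of class $C^1$, then $\partial_CE(z)=\{\nabla E(z)\}$, and the function $\chi$ below equals $\nabla E(\vp)$.

\begin{theorem}\label{t1}
Let Hypothesis \ref{h1} and \eqref{fin} hold. Then there exist functions
\begin{gather*}
\vp_i\in L^\infty(Q)\cap L^\infty(0,T;V),\quad \dot\vp_i\in L^2(0,T;V'),\quad \mu_i\in L^2(0,T;V),\quad i=0,1,2,\\
w,\dot w\in L^\infty(Q)\cap L^\infty(0,T;V),\quad \vr\in L^\infty(0,T;V),\quad \dot\vr\in L^2(Q),\quad \chi\in L^\infty(Q)
\end{gather*}
that solve \eqref{e1}--\eqref{bc} in the following sense. Almost everywhere in $Q$ we have $\vp\in\Theta$, $\vp_0+\vp_1+\vp_2=1$, $\chi\in\partial_CE(\vp)$, and \eqref{e3}, \eqref{e5}, \eqref{e6}. The initial conditions \eqref{ini} hold a.\,e. in $\Omega$. For a.\,e. $t\in(0,T)$ and all $v_0,v_1,v_2,\hat v\in V$, with $v=(v_1,v_2)$,
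\begin{align}
\label{e1u}
&\langle\dot\vp_i,v_i\rangle+\sum_{j=0}^2c_{ij}(\nabla\mu_j,\nabla v_i)=(S_i,v_i),\quad i=0,1,2,\\
\label{e2u}
&(\dot\vr,\hat v)+D(\nabla\vr,\nabla\hat v)+(A(\vp)\vr,\hat v)+\kappa\ipo(\vr-\vr^*)\hat v\dd s=0,\\
\label{e4u}
&\Big(\mu-\nabla g(\vp)-\frac{w^2}{2}\chi,\,v-\vp\Big)-(\nabla\vp,\nabla(v-\vp))\le\Psi(v)-\Psi(\vp).
\end{align}
\end{theorem}

\begin{propo}\label{nec}
Let Hypothesis \ref{h1} hold. If there is a solution in the sense of Theorem~\ref{t1}, then \eqref{fin} holds.
\end{propo}

Besides textbook facts on Sobolev spaces and convex sets, the proof uses the following form of the Lions-Stampacchia theorem, see \cite{LS} and \cite[Chapter I, Theorem 4.1]{Glow}.

\begin{propo}\label{ls}
Let $B$ be a bounded and coercive, not necessarily symmetric, bilinear form on a real Hilbert space $X$. Let $j:X\to(-\infty,+\infty]$ be proper, convex, and lower semicontinuous. Then there exists $u\in\Dom j$ such that $B(u,u-v)+j(u)\le j(v)$ for all $v\in X$.
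\end{propo}

We now eliminate the fluid phase. Define
$$
b(m,v)=\sum_{i,j=1}^2c_{ij}(\nabla m_j,\nabla v_i),\qquad a(r,\hat v)=D(\nabla r,\nabla\hat v)+\kappa\ipo r\hat v\dd s .
$$
Since the row and column sums vanish, $2\sum_{i,j=0}^2c_{ij}\,\xi_i\cdot\xi_j=-\sum_{i\ne j}c_{ij}|\xi_i-\xi_j|^2$. Choosing $\xi_0=0$ we get
\be{coe}
b(v,v)\ge\frac{\hat c}{2}|\nabla v|_H^2 .
\ee
The form $a$ is an equivalent scalar product on $V$. By (viii), there is therefore a function $\ell\in W^{1,2}(0,T;V)$ with $a(\ell(t),\hat v)=\kappa\ipo\vr^*(t)\hat v\dd s$ for all $\hat v\in V$.

It suffices to find $\vp$, $m=(m_1,m_2)$, $w$, $\vr$, $\chi$ such that, for a.\,e. $t$ and all $v,\hat v\in V$,
\begin{align}
\label{r1}
&\langle\dot\vp,v\rangle+b(m,v)=(S,v),\\
\label{r2}
&(\nabla\vp,\nabla(\vp-v))+\Psi(\vp)-\Psi(v)\le(m-h,\vp-v),\\
\label{r3}
&\nu\dot w=\bar G-G,\\
\label{r4}
&(\dot\vr,\hat v)+a(\vr-\ell,\hat v)+(A(\vp)\vr,\hat v)=0,
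\end{align}
where $\vp_0=1-\vp_1-\vp_2$, $p=f^{-1}(\vp_0-w)$, and
\be{sgh}
S=\gamma(\vr)\bar\vp_0\vp,\qquad G=E(\vp)w-p,\qquad h=\nabla g(\vp)+\frac{w^2}{2}\chi-(p,p).
\ee
Indeed, put $\mu_0=p$ and $\mu_i=m_i+p$ for $i=1,2$. Then \eqref{r2}, \eqref{r3}, \eqref{r4} are \eqref{e4u}, \eqref{e3}, \eqref{e2u}. As the row sums vanish, \eqref{r1} is \eqref{e1u} for $i=1,2$. As the column sums vanish and $S_0=-S_1-S_2$, the equation for $i=0$ is minus the sum of these two.

\section{Time-discrete approximations}\label{dis}

Let $\tau=T/N$ with an integer $N\ge2KT$. We denote by $C$ any constant that depends only on the data, and not on $\tau$ or on the step number. Let $E_\tau$ be the convolution of $E$ with a standard mollifier of radius $\tau^{1/3}$. Since $E$ is bounded and Lipschitz continuous,
\be{mol}
|E_\tau|+|\nabla E_\tau|\le C,\qquad |\nabla^2E_\tau|\le C\tau^{-1/3}.
\ee
With a primitive $\hat F$ of $f^{-1}$, we collect the nonsingular bulk terms of the free energy in
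$$
W_\tau(z,s)=g(z)+\frac{s^2}{2}E_\tau(z)+\hat F(1-z_1-z_2-s),\qquad z\in\Theta,\ s\in\real .
$$
Write $\delta y^k=(y^k-y^{k-1})/\tau$ and $\ell^k=\ell(k\tau)$. Starting from $\vp^0,w^0,\vr^0$, we look for $\vp^k,m^k,w^k,\vr^k\in V$, $k=1,\dots,N$, such that for all $v,\hat v\in V$
\begin{align}
\label{d1}
&(\delta\vp^k,v)+b(m^k,v)=(S^{k-1},v),\\
\label{d2}
&(\nabla\vp^k,\nabla(\vp^k-v))+\Psi(\vp^k)-\Psi(v)\le(m^k-h^{k-1},\vp^k-v),\\
\label{d3}
&\nu\,\delta w^k=\bar G^{k-1}-G^{k-1},\\
\label{d4}
&(\delta\vr^k,\hat v)+a(\vr^k-\ell^k,\hat v)+(A(\vp^{k-1})\vr^{k-1},\hat v)=0.
\end{align}
Here $S^k,G^k,h^k$ are given by \eqref{sgh} at $(\vp^k,w^k,\vr^k)$ with $\chi^k=\nabla E_\tau(\vp^k)$. Thus $h^k=\nabla_zW_\tau(\vp^k,w^k)$.

\subsection{Solvability of the scheme}

\begin{propo}\label{step}
Let $q,h\in H$ be $\real^2$-valued with $\bar q\in\Int\Theta$. Then there exist $\vp,m\in V$ with $\Psi(\vp)<\infty$ and $\bar\vp=\bar q$ such that, for all $v\in V$, inequality \eqref{r2} holds and
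\be{s1}
(\vp-q,v)+\tau b(m,v)=0 .
\ee
\end{propo}

\begin{proof}
Let $V_0$ be the space of $\real^2$-valued functions in $V$ with zero mean. On $X=V_0\times V_0$ put
\begin{align*}
B\big((u,n),(v,y)\big)&=(\nabla u,\nabla v)-(n,v)+(u,y)+\tau b(n,y),\\
j(v,y)&=\Psi(\bar q+v)+(h,v)-(q,y).
\end{align*}
The two middle terms of $B$ cancel on the diagonal, so $B$ is coercive by \eqref{coe} and the Poincar\'e inequality. Moreover, $j(0,0)<\infty$. Let $(u,n)$ be given by Proposition~\ref{ls}, and put $\vp=\bar q+u$. The test pairs $(u,y)$ give \eqref{s1} with $m=n$ for all $v\in V_0$. For constant $v$, \eqref{s1} holds because $\bar\vp=\bar q$. The test pairs $(v,n)$ show that $\vp$ minimizes the convex functional
$$
J(v)=\Psi(v)+(\nabla\vp,\nabla v)-(n-h,v)
$$
among all $v\in V$ with $\bar v=\bar q$.

It remains to find a Lagrange multiplier for this constraint. The convex set $U=\{(\bar v,s):v\in V,\ s>J(v)\}\subset\real^3$ does not contain the point $(\bar q,J(\vp))$. Hence there is a nonzero pair $(\alpha,\beta)\in\real^2\times\real$ with
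$$
\alpha\cdot(z-\bar q)+\beta(s-J(\vp))\ge0\quad\mbox{for all }(z,s)\in U .
$$
Letting $s\to\infty$ gives $\beta\ge0$. Since $J$ is finite at all constants near $\bar q$, the case $\beta=0$ would force $\alpha=0$. So $\beta>0$, and $\lambda=-\alpha/(\beta|\Omega|)$ satisfies $J(v)-J(\vp)\ge(\lambda,v-\vp)$ for all $v\in V$. This is \eqref{r2} with $m=n+\lambda$. Adding the constant $\lambda$ does not affect \eqref{s1}.
\end{proof}

We solve \eqref{d1}--\eqref{d4} by induction. Suppose that $\vp^{k-1},w^{k-1},\vr^{k-1}\in V$, that $w^{k-1}$ is bounded, $\Psi(\vp^{k-1})<\infty$, and $\bar\vp^{k-1}\in\Int\Theta$. In particular, $\vp^{k-1}\in\Theta$ a.\,e. Then \eqref{d3} defines $w^k\in V\cap L^\infty(\Omega)$, because $G^{k-1}$ is a locally Lipschitz function of $(\vp^{k-1},w^{k-1})$. The Lax-Milgram lemma gives $\vr^k$. Put $q=\vp^{k-1}+\tau S^{k-1}$. Omitting the index $k-1$, we have
$$
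\bar q_i=\bar\vp_i+\tau\bar\vp_0\,\overline{\gamma(\vr)\vp_i}\quad(i=1,2),\qquad
\bar q_0=\bar\vp_0-\tau\bar\vp_0\,\overline{\gamma(\vr)(1-\vp_0)} .
$$
Since $0\le\vp_i\le1$ and $|\gamma|\le K$, it follows that $\bar q_i\ge(1-K\tau)\bar\vp_i^{k-1}>0$ for $i=0,1,2$. Proposition~\ref{step} with $h=h^{k-1}$ now provides $\vp^k$ and $m^k$, and the induction continues. As $\bar\vp^k=\bar q$ and $(1-K\tau)^k\ge\mathrm{e}^{-2KT}$, we have shown that for all $k$
\be{mean}
\vp^k\in\Theta\ \mbox{ a.\,e.},\qquad |S^k|\le K\ \mbox{ a.\,e.},\qquad
\min_{i=0,1,2}\bar\vp_i^k\ge\eta:=\mathrm{e}^{-2KT}\min_{i=0,1,2}\overline{\vp_i^0}>0 .
\ee

\subsection{Estimates independent of $\tau$}

{\it Uniform bound for the volume.} We have $|G^k|\le C(1+|w^k|)$. Hence \eqref{d3} gives $1+\|w^k\|_{L^\infty}\le(1+C\tau)(1+\|w^{k-1}\|_{L^\infty})$, and so
\be{wb}
\|w^k\|_{L^\infty}+\|\delta w^k\|_{L^\infty}+\|h^k\|_{L^\infty}\le C .
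\ee
Thus $W_\tau$ is only evaluated on a fixed compact set $\Theta\times[-R,R]$. On this set, by \eqref{mol},
\be{Wb}
|W_\tau|+|\partial_sW_\tau|\le C,\qquad|\nabla_z^2W_\tau|\le C\tau^{-1/3}.
\ee

\medskip\noindent
{\it Mean value of the chemical potential.} Choose a unit vector $e$ with $\bar m^k\cdot e=|\bar m^k|$, and test \eqref{d2} with the constant $v=\bar\vp^k+\frac\eta3e$. By \eqref{mean}, $v$ lies in the compact subset $\{z:z_0,z_1,z_2\ge\eta/2\}$ of $\Int\Theta$, so that $\Psi(v)\le C$. Dropping the nonnegative terms $|\nabla\vp^k|_H^2$ and $\Psi(\vp^k)$, we obtain
$$
\frac\eta3|\Omega|\,|\bar m^k|\le\Psi(v)+(m^k-\bar m^k,\vp^k-\bar\vp^k)-(h^{k-1},\vp^k-v).
$$
Since $\vp^k$ and $h^{k-1}$ are uniformly bounded, the Poincar\'e inequality yields
\be{mb}
\|m^k\|_V\le C(1+|\nabla m^k|_H).
\ee

\medskip\noindent
{\it Energy.} Put
$$
\Phi(v)=\frac12|\nabla v|_H^2+\Psi(v),\qquad \FF^k=\Phi(\vp^k)+\io W_\tau(\vp^k,w^k)\dd x,\qquad d=\vp^k-\vp^{k-1}.
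$$
Testing \eqref{d2} with $v=\vp^{k-1}$ gives
\be{en1}
\Phi(\vp^k)-\Phi(\vp^{k-1})+\frac12|\nabla d|_H^2\le(m^k,d)-(h^{k-1},d).
\ee
Testing \eqref{d1} with $v=\tau m^k$ and using \eqref{coe}, \eqref{mean}, \eqref{mb}, we get
\be{en2}
(m^k,d)\le-\frac{\hat c}{2}\tau|\nabla m^k|_H^2+C\tau(1+|\nabla m^k|_H).
\ee
By \eqref{wb} and \eqref{Wb}, replacing $w^k$ by $w^{k-1}$ changes $W_\tau$ by at most $C\tau$. Taylor's formula in $z$ then gives
\be{en3}
\io\big(W_\tau(\vp^k,w^k)-W_\tau(\vp^{k-1},w^{k-1})\big)\dd x\le(h^{k-1},d)+C\tau^{-1/3}|d|_H^2+C\tau .
\ee
To absorb the remainder, we test \eqref{d1} with $v=\tau d$. With Young's inequality this gives $|d|_H^2\le C\tau^2+C\tau|\nabla m^k|_H|\nabla d|_H$, so the remainder in \eqref{en3} satisfies
\be{en4}
C\tau^{-1/3}|d|_H^2\le\frac12|\nabla d|_H^2+C\tau^{4/3}|\nabla m^k|_H^2+C\tau .
\ee
Adding \eqref{en1}--\eqref{en4}, we obtain for all sufficiently small $\tau$
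$$
\FF^k-\FF^{k-1}+\frac{\hat c}{4}\tau|\nabla m^k|_H^2\le C\tau .
$$
We sum over $k$ and use \eqref{fin}, \eqref{Wb}, and \eqref{mb}. Since $\|\delta\vp^k\|_{V'}\le C(1+|\nabla m^k|_H)$ by \eqref{d1}, the result is
\be{est1}
\max_k\big(\|\vp^k\|_V^2+\Psi(\vp^k)\big)+\tau\sum_{k=1}^N\big(\|m^k\|_V^2+\|\delta\vp^k\|_{V'}^2\big)\le C .
\ee

\medskip\noindent
{\it Gradient of the volume.} As a function of $(\vp,w)$, $G$ is Lipschitz continuous on $\Theta\times[-R,R]$. Hence \eqref{d3} and \eqref{est1} give $|\nabla\delta w^k|_H\le C(1+|\nabla w^{k-1}|_H)$. By the discrete Gronwall lemma,
\be{est2}
\max_k\big(\|w^k\|_V+\|\delta w^k\|_V\big)\le C .
\ee

\medskip\noindent
{\it Nutrient.} Put $r^k=\vr^k-\ell^k$ and test \eqref{d4} with $\hat v=2\tau\,\delta r^k$. Young's inequality gives
\begin{align*}
\tau|\delta r^k|_H^2+a(r^k,r^k)-a(r^{k-1},r^{k-1})&\le\tau|\delta\ell^k+A(\vp^{k-1})\vr^{k-1}|_H^2\\
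&\le C\tau\big(1+|\delta\ell^k|_H^2+a(r^{k-1},r^{k-1})\big).
\end{align*}
Since $\tau\sum_k|\delta\ell^k|_H^2\le\int_0^T|\dot\ell|_H^2\dd t$, the discrete Gronwall lemma yields
\be{est3}
\max_k\|\vr^k\|_V^2+\tau\sum_{k=1}^N|\delta\vr^k|_H^2\le C .
\ee

\section{Limit as $\tau\to0$}\label{lim}

\subsection{Proof of Theorem \ref{t1}}

For a sequence $(y^k)$, let $y_\tau$ be the piecewise affine function of time with $y_\tau(k\tau)=y^k$. On $((k-1)\tau,k\tau]$ put $y_\tau^+=y^k$ and $y_\tau^-=y^{k-1}$. For $y=(\vp,w,\vr)$, the estimates \eqref{est1}--\eqref{est3} bound $y_\tau$ in $L^\infty(0,T;V)\cap W^{1,2}(0,T;V')$. Therefore
\be{hol}
|y_\tau(t)-y_\tau(s)|_H^2\le\|y_\tau(t)-y_\tau(s)\|_V\,\|y_\tau(t)-y_\tau(s)\|_{V'}\le C|t-s|^{1/2},
\ee
and in particular $|y_\tau^\pm-y_\tau|_H\le C\tau^{1/4}$. The embedding $V\subset H$ is compact, so the Arzel\`a-Ascoli theorem applies. Along a subsequence we thus have:
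\begin{itemize}
\item $y_\tau,y_\tau^\pm\to y=(\vp,w,\vr)$ in $H$ uniformly in time, a.\,e. in $Q$, and weakly-star in $L^\infty(0,T;V)$;
\item $\dot\vp_\tau\to\dot\vp$ weakly in $L^2(0,T;V')$, $\dot\vr_\tau\to\dot\vr$ weakly in $L^2(Q)$, and $\dot w_\tau\to\dot w$ weakly-star in $L^\infty(Q)$ and in $L^\infty(0,T;V)$;
\item $m_\tau^+\to m$ weakly in $L^2(0,T;V)$, and $\chi_\tau^-=\nabla E_\tau(\vp_\tau^-)\to\chi$ weakly-star in $L^\infty(Q)$.
\end{itemize}
The limits satisfy \eqref{ini}, $\vp\in\Theta$ a.\,e., and $w\in L^\infty(Q)$. Since $f^{-1}$ is Lipschitz continuous, $p=f^{-1}(\vp_0-w)\in L^\infty(0,T;V)$. This gives all the regularity asserted in the theorem.

By dominated convergence, $S_\tau^-\to S$, $G_\tau^-\to G$, and $A(\vp_\tau^-)\vr_\tau^-\to A(\vp)\vr$ in $L^2(Q)$. Also $\ell_\tau^+\to\ell$ uniformly in $V$. Hence \eqref{d1}, \eqref{d3}, \eqref{d4} pass to \eqref{r1}, \eqref{r3}, \eqref{r4}.

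Next, $m_\tau^+-h_\tau^-\to m-h$ weakly in $L^2(Q)$, while $\vp_\tau^+\to\vp$ strongly. We fix $v\in V$ with $\Psi(v)<\infty$ and integrate \eqref{d2} over an interval $I\subset(0,T)$. The term $\int_I|\nabla\vp_\tau^+|_H^2\dd t$ is weakly lower semicontinuous, Fatou's lemma applies to $\int_I\Psi(\vp_\tau^+)\dd t$, and the other terms converge. We obtain
$$
\int_I\big(|\nabla\vp|_H^2+\Psi(\vp)-(m-h,\vp)\big)\dd t\le\int_I\big((\nabla\vp,\nabla v)-(m-h,v)+\Psi(v)\big)\dd t .
$$
Thus \eqref{r2} holds at every common Lebesgue point of the left integrand, of $\vp:(0,T)\to V$, and of $m-h:(0,T)\to H$. These points have full measure and do not depend on $v$.

It remains to identify $\chi$; for $E\in C^1$ it is clear that $\chi=\nabla E(\vp)$. In general, fix $e\in\real^2$. The difference quotients of $E_\tau$ at a point are averages of those of $E$ at points within distance $\tau^{1/3}$. Since $\vp_\tau^-\to\vp$ a.\,e., the definition of $E^\circ$ gives $\limsup_{\tau\to0}\chi_\tau^-\cdot e\le E^\circ(\vp;e)$ a.\,e. Integrating over an arbitrary measurable subset of $Q$ and using Fatou's lemma, we find that $\chi\cdot e\le E^\circ(\vp;e)$ a.\,e. Both sides are continuous in $e$, so a countable dense set of vectors $e$ suffices to conclude that $\chi\in\partial_CE(\vp)$ a.\,e. Theorem~\ref{t1} is proved. \qed

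\subsection{Proof of Proposition \ref{nec}}

This subsection is not needed for existence. A solution in the sense of Theorem~\ref{t1} satisfies \eqref{r2} with $m=\mu-(\mu_0,\mu_0)\in L^2(0,T;V)$ and $h\in L^\infty(Q)$. As in \eqref{hol}, we have $|\vp(t)-\vp(s)|_H\le C|t-s|^{1/4}$ on $[0,T]$, where $C$ may now depend on the solution. In each interval $I_j=(2^{-j-1}T,2^{-j}T)$, $j\ge0$, choose a time $t_j$ at which \eqref{r2} holds, $|h(t_j)|_H\le C$, and
$$
|I_j|\,\|m(t_j)\|_V^2\le\int_{I_j}\|m\|_V^2\dd t .
$$
Then $\Phi(\vp(t_j))<\infty$ by \eqref{r2}. We use \eqref{r2} at time $t_{j+1}$ with $v=\vp(t_j)$. Since $t_j-t_{j+1}\le3|I_{j+1}|$, we obtain
\begin{align*}
\Phi(\vp(t_{j+1}))-\Phi(\vp(t_j))&\le\|m(t_{j+1})\|_V\int_{t_{j+1}}^{t_j}\|\dot\vp\|_{V'}\dd t+C|\vp(t_{j+1})-\vp(t_j)|_H\\
&\le\int_{I_{j+1}}\|m\|_V^2\dd t+\int_{t_{j+1}}^{t_j}\|\dot\vp\|_{V'}^2\dd t+C\,2^{-j/4}.
\end{align*}
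The right-hand side is summable in $j$, so $\Psi(\vp(t_j))$ is bounded. As $\vp(t_j)\to\vp^0$ in $H$, the lower semicontinuity of $\Psi$ gives \eqref{fin}. \qed

\end{document}
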